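\documentclass[a4paper,11pt]{article}

\usepackage{natbib}
\usepackage{amsmath,amssymb}
\usepackage{theorem}

\title{Nakamura's theorem for committees:\\
Exact thresholds with and without acyclicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\qed}{\enspace\enspace \vrule height 6pt width5pt depth2pt}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
{\theorembodyfont{\normalfont}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
}
\newenvironment{proof}{\emph{Proof}.}{\qed\bigskip}

\begin{document}

\maketitle

\begin{abstract}
When the core of a simple game is empty, one can choose several alternatives instead of one.
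We ask how many must be chosen so that no winning coalition agrees on something better than all of them.
If alternatives can be chosen fractionally, we answer the question exactly for every simple game.
Let $\rho$ be the fractional packing number of the winning coalitions.
The size needed to handle all finite agendas is $\rho$ for acyclic preferences and
$2\rho$ for arbitrary asymmetric preferences.
For preferences that have maximal elements, it is the value of an explicit mixed covering problem.
If alternatives are indivisible, the size lies between $\rho$ and $\lceil 4.911\rho\rceil$ for acyclic
preferences, and it equals the transversal number of the game for preferences that have maximal elements.
These two assumptions, which give the same threshold for the core, thus give arbitrarily different
thresholds for committees.
A result for an extended framework is an ordinal counterpart of the Bondareva--Shapley theorem.

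\emph{Journal of Economic Literature} Classifications: C71, D71, C62.
\end{abstract}

\section{Introduction}

\subsection{Preference aggregation theory for single alternatives}

A \emph{simple game} $\W$ specifies which coalitions of players can overturn a decision.
Given an agenda and the players' preferences, an alternative is in the \emph{core} if no such
``winning'' coalition unanimously prefers some other alternative.
\citet{nakamura79} found when the core can be relied on.
On a finite agenda, it is nonempty at every profile of acyclic preferences exactly when the agenda has fewer
than $\nu(\W)$ elements, where the \emph{Nakamura number} $\nu(\W)$ is the least number of winning coalitions
that have no player in common.

\citet{kumabe-m11} asked what is left of this theory when individual preferences may have cycles.
They assumed only that each player has a maximal element in the agenda, and they obtained the same threshold.

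Either way, the conclusion is discouraging for large agendas.
Majority rule fails with three alternatives.
A game with finitely many players handles all finite agendas only if it gives someone a veto.

\subsection{Preference aggregation theory for committees}

Many decisions select more than one alternative: a shortlist, a menu, a set of sites.
Call a subset of the agenda a \emph{committee}.
It is \emph{undominated} if no winning coalition unanimously prefers a single alternative to every element of it.
For majority rule, these are the \emph{Condorcet winning sets} of \citet{elkind-ls15}, up to the treatment of tied votes.
Their size can be bounded independently of the agenda.
A constant bound follows from \citet{jiang-mw20}; \citet{charikar-lrvw25} reduced it to six and
\citet{song-nl26} to five.\footnote{
\citet{karabekyan-k26} describe the current state of this problem, including a recent example in which four
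alternatives are needed.
\citet{colinot-n26} restate the problem in terms of digraphs.}

These bounds concern voters who submit rankings, and coalitions whose power is their size or weight.
Two questions in the tradition of Nakamura therefore remain.
\emph{Which simple games guarantee an undominated committee of a given size?
And how does the answer depend on the rationality of the players?}
This paper addresses both, for arbitrary sets of players and arbitrary algebras of coalitions.

\subsection{The fractional core}

The answers are sharpest if seats can be divided.
A \emph{fractional committee} puts a nonnegative weight on each alternative, and its size is the total weight.
A player prefers $x$ to it if the alternatives that $x$ fails to beat, in her judgment, have weight less than one.
For weights zero and one, this is the comparison described above.
The \emph{fractional core} consists of the undominated fractional committees of at most a given size.
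It uses ordinal information only, and it can also be read as a core over lotteries (Remark~\ref{rem:lottery}).

\subsection{Overview of the results}

Three numbers take the place of the Nakamura number (Definition~\ref{def:numbers}).
For a game with finitely many players, they are as follows.
The \emph{packing number} $\rho$ equals the least total weight that can be put on the players so that every
winning coalition has weight at least one.
The \emph{transversal number} $\tau$ is the least number of players meeting every winning coalition.
The \emph{mixed number} $\sigma$ is defined like $\rho$, except that a weight $v$ on a player costs $\min\{2v,1\}$.
The following table gives the least size that works for all finite agendas and all profiles.

\begin{center}
\begin{tabular}{lcc}
\hline
Individual preferences & Fractional committees & Committees\\
\hline
acyclic (or linear) & $\rho$ & between $\rho$ and $\lceil 4.911\rho\rceil$\\
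with a maximal element & $\sigma$ & $\tau$\\
arbitrary asymmetric & $2\rho$ & no finite size\\
\hline
\end{tabular}
\end{center}

\emph{The first main result}, Theorem~\ref{thm:fractional}, is the column for fractional committees.
Three of its features deserve attention.
First, each entry is a necessary and sufficient condition, valid for every simple game.
Second, one can dispense with individual rationality altogether.
If the players' preferences have arbitrary cycles and no maximal elements, the required size is exactly doubled,
whatever the game.
Third, the conditions do not call for anything like a veto.
Majority rule needs size at most two with acyclic preferences and at most four with arbitrary ones.

\emph{The second main result}, Theorem~\ref{thm:integral}, is the column for committees.
It shows that the agreement between acyclicity and the assumption of \citet{kumabe-m11} is special to single
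alternatives.
For majority rule with an odd number $n$ of players, five alternatives suffice under the former, while
$(n+1)/2$ are needed under the latter.
It also shows that the Nakamura number does not control the size of committees (Example~\ref{ex:plane}).

Two further results complete the picture.
Theorem~\ref{thm:girth} concerns preferences without cycles of length at most $g$.
The required size is at least $g\rho/(g-1)$, and equality for all games is \emph{equivalent} to the
corresponding case of the Caccetta--H\"aggkvist conjecture.
Theorem~\ref{thm:extended} allows costly alternatives and coalitions with different endowments.

Several ingredients come from earlier work.
The existence of fractional committees for \emph{acyclic} preferences can also be derived from the lemma of
\citet{scarf67} (see \citealp{aharoni-f03}), or from the lottery of \citet{song-nl26} and linear programming duality.
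Our fixed point argument is of the kind used by \citet{charikar-rw26} and \citet{colinot-n26}.
The matching lower bound for acyclic preferences adapts the classical divide-the-dollar argument.
The constant $4.911$ is that of \citet{song-nl26}.
For a single player, the factor two is familiar from maximal lotteries \citep{fishburn84}.
What is new, as far as we know, is the set of characterizations for arbitrary games, above all those without
acyclicity, together with the construction (Lemma~\ref{lem:items}) that makes them exact.

One entry of the table falls short of an exact answer.
For indivisible committees and acyclic preferences, we determine the size only up to a universal factor.
In particular, we do not decide whether majority rule needs four alternatives or five.

\section{Preliminaries}

\subsection{Some facts about packings and covers}

Let $N$ be a nonempty set of players, and let $\B$ be a Boolean algebra of subsets of $N$, called \textbf{coalitions}.
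Let $\V$ be a family of nonempty coalitions.
A \textbf{packing} in $\V$ is a finite list $S_1,\ldots,S_m\in\V$, with repetitions allowed, together with
numbers $\pi_1,\ldots,\pi_m>0$ such that
\[
\sum_{l:\,i\in S_l}\pi_l\le 1\qquad\text{for all $i\in N$}.
\]
Its \textbf{length} is $m$ and its \textbf{total} is $\sum_l\pi_l$.
A family is \textbf{centered} if each of its finite subfamilies has a common player.

\begin{definition}\label{def:numbers}
The \textbf{packing number} $\rho(\V)$ is the supremum of the totals of packings in $\V$, with $\rho(\emptyset)=0$.
The \textbf{transversal number} $\tau(\V)$ is the least integer $k$ such that $\V$ is a union of $k$ centered families;
it is $+\infty$ if there is no such integer.
The \textbf{mixed number} $\sigma(\V)$ is the infimum of $k+2\rho(\V_0)$ over all representations
$\V=\V_0\cup\Cc_1\cup\cdots\cup\Cc_k$ in which $k\ge 0$ and $\Cc_1,\ldots,\Cc_k$ are centered.\footnote{
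The reciprocal of $\rho$ is the \emph{intersection number} of \citet{kelley59}.
By his theorem, $\rho(\V)$ is finite exactly when some finitely additive probability is bounded away from zero on $\V$.
For a finite game, $\rho-1$ is the \emph{cost of stability} \citep{bachrach09}, which \citet{freixas-k19}
use to bound the Nakamura number from below.}
\end{definition}

A centered family has packing number at most one, and $\rho$ is subadditive.
Hence $\rho\le\sigma\le\min\{2\rho,\tau\}$.

A finite family $\Sc$ of nonempty coalitions partitions $N$ into finitely many nonempty \textbf{types}
$T_1,\ldots,T_n$, two players having the same type if they belong to the same members of $\Sc$.
The types are coalitions.
For $S\in\Sc$, write $J(S)=\{j:T_j\subseteq S\}$.
For every packing in $\Sc$ and all $v_1,\ldots,v_n\ge 0$, we have
\begin{equation}\label{eq:weak}
\sum_l\pi_l\sum_{j\in J(S_l)}v_j\le\sum_j v_j .
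\end{equation}
Call $v$ a \textbf{cover} of $\Sc$ if $\sum_{j\in J(S)}v_j\ge1$ for all $S\in\Sc$.
By linear programming duality, $\rho(\Sc)$ is attained by a packing, and it is the least value of $\sum_jv_j$ over covers.
An optimal cover can be taken rational.

\begin{lemma}\label{lem:sigma-cover}
If $v$ is a cover of a finite family $\Sc$, then $\sigma(\Sc)\le\sum_j\min\{2v_j,1\}$.
\end{lemma}

\begin{proof}
For each $j$ with $v_j\ge 1/2$, the members of $\Sc$ that include $T_j$ form a centered family.
The remaining members are covered by the weights $v_j<1/2$ alone.
By~(\ref{eq:weak}), their packing number is at most the sum of those weights.\end{proof}

The next lemma, proved in Appendix~\ref{app:compact}, reduces our lower bounds to finite families.

\begin{lemma}\label{lem:compact}
Let $t\ge 0$ be a real number and let $f$ be one of $\rho$, $\sigma$, $\tau$.
If $f(\V)>t$, then $f(\Sc)>t$ for some finite $\Sc\subseteq\V$.
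\end{lemma}

\subsection{Framework}

A \textbf{simple game} is a nonempty family $\W\subseteq\B$ of nonempty coalitions, which are called \textbf{winning}.
We assume neither monotonicity nor properness.

An \textbf{agenda} is a nonempty \emph{finite} set $B$ of alternatives.
A \textbf{preference} is an asymmetric relation $\succ$ on $B$.
A \textbf{cycle} of length $\ell$ is a sequence $x_1\succ x_2\succ\cdots\succ x_\ell\succ x_1$, and a preference is
\textbf{acyclic} if it has no cycle.
An alternative $x$ is \textbf{maximal} if $a\succ x$ holds for no $a\in B$.
Since $B$ is finite, an acyclic preference has a maximal element and extends to a linear order.

A \textbf{profile} is a list $\p=(\succ_i)_{i\in N}$ of preferences such that $\{i:x\succ_i a\}\in\B$ for all $x,a\in B$.
Thus all our profiles are measurable in the sense of \citet{kumabe-m11}.
Only finitely many distinct preferences occur in a profile, and the players who hold a given one form a coalition.
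Conversely, any list of preferences that is constant on the types of a finite family is a profile.

The \textbf{core} $C(\W,B,\p)$ consists of the $a\in B$ for which there are no $x\in B$ and $S\in\W$ with
$x\succ_i a$ for all $i\in S$.

\subsection{Known theorems for single alternatives and for weighted votes}

Let $\nu(\W)$ be the least cardinality of a subfamily of $\W$ with empty intersection, or $+\infty$ if there is none.
We quote the first theorem for finite agendas only.

\begin{theorem}[\citealp{nakamura79,kumabe-m11}]\label{thm:nakamura}
For a simple game $\W$ and an agenda $B$, the following are equivalent:
\textup{(i)}~$\#B<\nu(\W)$;
\textup{(ii)}~the core is nonempty at every profile of acyclic preferences;
\textup{(iii)}~the core is nonempty at every profile of preferences with maximal elements.
\end{theorem}

The second is attributed to \citet{song-nl26} in this form by \citet{charikar-rw26}; \citet{colinot-n26} give another proof.
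We use it only for the upper bound in Theorem~\ref{thm:integral}(a).

\begin{theorem}\label{thm:snl}
Suppose finitely many voters have linear orders on an agenda $B$ and nonnegative rational weights that sum to one.
For every integer $k\ge1$, there is $Y\subseteq B$ with $\#Y\le k$ such that, for each $x\in B$, the voters who prefer
$x$ to all elements of $Y$ have weight less than $4.911/k$.
\end{theorem}

\section{Two notions of the core for committees}

For a player $i$ and an alternative $x$, let
\[
U_i(x)=\{a\in B: x\not\succ_i a\}
\]
be the set of alternatives that $x$ fails to beat. It contains $x$.
A \textbf{fractional committee} is a function $y\colon B\to[0,\infty)$.
We write $y(A)=\sum_{a\in A}y(a)$ and call $y(B)$ the \textbf{size} of $y$.
A \textbf{committee} is a subset $Y\subseteq B$, identified with its indicator function.

\begin{definition}\label{def:cores}
Player $i$ \textbf{prefers $x$ to $y$} if $y(U_i(x))<1$.
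The alternative $x$ \textbf{dominates} $y$ if all players in some winning coalition prefer $x$ to $y$.
For a real $t>0$, the \textbf{fractional core} $F_t(\W,B,\p)$ is the set of fractional committees of size at most $t$
that no alternative dominates.
For an integer $k\ge1$, the \textbf{committee core} $C_k(\W,B,\p)$ is the set of committees in $F_k(\W,B,\p)$.
\end{definition}

A player prefers $x$ to a committee $Y$ exactly when she prefers $x$ to every element of $Y$.
In particular, $C_1$ consists of the singletons of the core.

\begin{remark}\label{rem:lottery}
A fractional committee $y$ of size $t$ determines the lottery $y/t$.
A player prefers $x$ to $y$ if the probability that she prefers $x$ to the outcome of this lottery exceeds $1-1/t$.
For $t=2$ and a linear order, this means that $x$ is better than her upper median outcome.
For $t=1$, it means that $x$ beats some alternative of positive weight.
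So every alternative in the support of an element of $F_1$ is in the core, and $F_1$ is nonempty exactly when the core is.
\end{remark}

\begin{lemma}\label{lem:open}
Fix a profile.
If $y$ is undominated and $y'\ge y$, then $y'$ is undominated.
For each $x$, the set of fractional committees dominated by $x$ is open in $[0,\infty)^B$.
\end{lemma}

\begin{proof}
The first assertion is immediate.
For the second, there are only finitely many distinct inequalities $y(U_i(x))<1$.
Those that hold at $y$ continue to hold near $y$.\end{proof}

The following examples show how differently the three numbers can behave.
When $N$ is finite, a family is centered exactly when its members have a common player.

\begin{example}\label{ex:majority}
Consider majority rule with an odd number $n\ge3$ of players.
The uniform packing of the minimal winning coalitions and the uniform cover give $\rho=2n/(n+1)$.
Clearly $\tau=(n+1)/2$.
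If $k<\tau$ players are set aside, the winning coalitions that avoid them have packing number $2(n-k)/(n+1)$.
Since $k+4(n-k)/(n+1)$ is nondecreasing in $k$, we get $\sigma=\min\{4n/(n+1),\,(n+1)/2\}$.
So $(\rho,\sigma,\tau)$ tends to $(2,4,+\infty)$ as $n$ grows.
\end{example}

\begin{example}\label{ex:tiers}
Arrange $3^d$ players in $d\ge1$ tiers, each group deciding by a majority of its three subgroups.
Every minimal winning coalition has $2^d$ players, so $\rho=(3/2)^d$ by symmetry.
A set meets every winning coalition exactly when it is itself winning, so $\tau=2^d$.
\end{example}

\begin{example}\label{ex:plane}
Let the players be the points of a projective plane of order $r$, and let a coalition win if it includes a line.
Any two winning coalitions meet, and $\nu=3$, as in Example~\ref{ex:majority}.
But $\rho=(r^2+r+1)/(r+1)>r$, and $\tau=r+1$ because a line meets all lines.
Theorem~\ref{thm:integral} will show that exactly $r+1$ alternatives are needed, even for linear orders.
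\end{example}

\section{Committees with and without acyclicity}

\subsection{The results for the fractional core}

In what follows, ``always nonempty'' for a class of preferences means nonempty for every agenda and every
profile of preferences in that class.

\begin{theorem}\label{thm:fractional}
Let $\W$ be a simple game and let $t>0$ be a real number.\\
\textup{(a)}~$F_t$ is always nonempty for acyclic preferences if and only if $\rho(\W)\le t$.
The same holds for linear orders.\\
\textup{(b)}~$F_t$ is always nonempty for arbitrary preferences if and only if $2\rho(\W)\le t$.\\
\textup{(c)}~$F_t$ is always nonempty for preferences with maximal elements if and only if $\sigma(\W)\le t$.
\end{theorem}

We prepare three lemmas.
The first two turn an empty fractional core into a large packing.
Say that a preference $\succ_i$ has \textbf{load below $\theta$} if, for every fractional committee $y$, the set
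\[
A=\{x\in B: y(x)>0\text{ and }y(U_i(x))<1\}
\]
satisfies $y(A)<\theta$.

\begin{lemma}\label{lem:load}
Every acyclic preference has load below $1$. Every preference has load below $2$.
\end{lemma}

\begin{proof}
We may assume $A\neq\emptyset$.
If $\succ_i$ is acyclic, some $x\in A$ beats no element of $A$. Then $y(A)\le y(U_i(x))<1$.
In general, each $x\in A$ beats a subset of $A$ of weight greater than $y(A)-1$.
By asymmetry,
\[
y(A)\,(y(A)-1)<\sum_{x,a\in A:\ x\succ_i a}y(x)\,y(a)\le \tfrac12\,y(A)^2 .
\]
Hence $y(A)<2$.\end{proof}

\begin{lemma}\label{lem:fixed}
Suppose all preferences in $\p$ have load below $\theta$ and $F_t(\W,B,\p)=\emptyset$.
Then $\W$ has a packing of length at most $\#B$ and total greater than $t/\theta$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the simplex of fractional committees of size $t$, and let $O_x$ be the set of those dominated by $x$.
These sets cover $\Delta$, and they are relatively open by Lemma~\ref{lem:open}.
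Choose continuous functions $\varphi_x\colon\Delta\to[0,1]$ that sum to one, with $\varphi_x$ vanishing outside $O_x$.
By Brouwer's theorem, some $y\in\Delta$ satisfies $y(x)=t\varphi_x(y)$ for all $x$.

Thus every $x$ with $y(x)>0$ dominates $y$.
For each such $x$, choose $S_x\in\W$ all of whose players prefer $x$ to $y$.
For each player $i$, the sum of $y(x)$ over those $x$ with $i\in S_x$ is less than $\theta$.
These sums take finitely many values, so their maximum $L$ satisfies $0<L<\theta$.
The coalitions $S_x$ with the numbers $y(x)/L$ form a packing of total $t/L>t/\theta$.\end{proof}

The third lemma supplies the cyclic preferences for the lower bounds.
We will divide a number of coins among the players, and each share will come with a position on a dial.
Whether one share beats another depends on both the amounts and the positions.\footnote{
For $g=2$, a share $s$ with a random position fails to beat a smaller share $s'$ with probability about $s'/(2s)$.
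This is the weaker side's chance in the General Lotto game \citep{hart08}, which suggested the formula.}

Fix integers $g,q\ge2$ and put $\theta=g/(g-1)$.
An \textbf{item} is either the null item $0$ or a pair $(s,u)$, where $s$ is a positive integer and $u\in\mathbb{Z}/q\mathbb{Z}$.
The \textbf{amount} of an item is given by $|0|=0$ and $|(s,u)|=s$.
Define a relation $\rhd$ on items as follows.
The null item beats nothing, and every pair beats the null item.
For two pairs, let $d\in\{0,\ldots,q-1\}$ represent $u-u'$, and set
\[
(s,u)\rhd(s',u')\quad\Longleftrightarrow\quad 0<d<q\Bigl(1-\frac{s'}{\theta s}\Bigr).
\]

\begin{lemma}\label{lem:items}
\textup{(i)}~The relation $\rhd$ has no cycle of length at most $g$. In particular, it is asymmetric.\\
\textup{(ii)}~Let $\eta$ be a finitely supported nonnegative weight function on items, of total weight at most $t$,
and let $w=\sum_e\eta(e)|e|$.
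For every positive integer $s$, there is a $u$ such that the items not beaten by $(s,u)$ have weight at most
\[
\frac{w}{\theta s}+\frac tq .
\]
\end{lemma}

\begin{proof}
(i)~A cycle cannot contain the null item.
Suppose $(s_1,u_1)\rhd\cdots\rhd(s_\ell,u_\ell)\rhd(s_1,u_1)$ with $\ell\le g$, and write $s_{\ell+1}=s_1$.
The corresponding differences $d_1,\ldots,d_\ell$ are positive, and their sum is divisible by $q$.
The ratios $s_{h+1}/s_h$ have product one, so their sum is at least $\ell$.
This gives the contradiction
\[
q\le\sum_h d_h<q\Bigl(\ell-\frac1\theta\sum_h\frac{s_{h+1}}{s_h}\Bigr)
\le q\ell\Bigl(1-\frac1\theta\Bigr)=\frac{q\ell}{g}\le q .
\]

(ii)~Choose $u$ uniformly at random.
The null item is always beaten.
For a pair $(s',u')$, put $r=s'/(\theta s)$.
The difference $d$ is uniform on $\{0,\ldots,q-1\}$, and at least $q(1-r)-1$ of its values satisfy $0<d<q(1-r)$.
So $(s',u')$ is not beaten with probability at most $r+1/q$.
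Summing with the weights $\eta$ shows that the stated bound holds on average over $u$.\end{proof}

\emph{Proof of Theorem~\ref{thm:fractional}}.
\emph{Sufficiency in} (a) \emph{and} (b).
By Lemmas \ref{lem:load} and~\ref{lem:fixed}, an empty $F_t$ implies $\rho(\W)>t$ for acyclic preferences,
and $\rho(\W)>t/2$ for arbitrary ones.

\medskip
\emph{Sufficiency in} (c).
Fix an agenda and a profile of preferences with maximal elements.
For $\epsilon>0$, write $\W=\V_0\cup\Cc_1\cup\cdots\cup\Cc_k$, where the $\Cc_h$ are nonempty and centered, and
$k+2\rho(\V_0)\le t+\epsilon$.
Each $\Cc_h$ is a simple game whose Nakamura number is not finite.
By Theorem~\ref{thm:nakamura}, its core contains some alternative $a_h$.
By~(b), there is a fractional committee $y_0$ of size at most $2\rho(\V_0)$ that is undominated for $\V_0$;
take $y_0=0$ if $\V_0$ is empty.
Add to $y_0$ one unit of weight on each of $a_1,\ldots,a_k$.
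By Lemma~\ref{lem:open}, the result is undominated for $\W$, and its size is at most $t+\epsilon$.
By the same lemma, the undominated fractional committees form a closed set.
A limit point as $\epsilon\to0$ therefore belongs to $F_t$.

\medskip
\emph{Necessity in} (a).
Suppose $\rho(\W)>t$.
Choose a packing $(S_l,\pi_l)$ of total $R>t$, and let $T_1,\ldots,T_n$ be the types of its coalitions.
Choose a positive integer $K$ with $tK+n\le RK$.
Let $B$ consist of all vectors $a=(a_1,\ldots,a_n)$ of nonnegative integers with $\sum_ja_j\le K$.
The players of type $T_j$ rank alternatives by their $j$th coordinate, higher being better, and break ties by a
fixed linear order.

Let $y$ have size at most $t$.
Put $w_j=\sum_a y(a)a_j$ and $s_j=\lfloor w_j\rfloor+1$.
Then $\sum_js_j\le tK+n\le RK$.
By~(\ref{eq:weak}), some $S=S_l$ satisfies $\sum_{j\in J(S)}s_j\le K$.
Define $x\in B$ by $x_j=s_j$ for $j\in J(S)$ and $x_j=0$ otherwise.
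For $i\in T_j\subseteq S$, we have
\[
y(U_i(x))\le y(\{a:a_j\ge s_j\})\le w_j/s_j<1 .
\]
So $x$ dominates $y$, and $F_t$ is empty at this profile of linear orders.

\medskip
\emph{Necessity in} (b).
We prove a more general claim, which is used again in Theorem~\ref{thm:girth}:
\emph{if $g\ge2$, $\theta=g/(g-1)$, and $\theta\rho(\W)>t$, then $F_t$ is empty at some profile of preferences
without cycles of length at most~$g$.}
Part~(b) is the case $g=2$.

Choose a packing $(S_l,\pi_l)$ of total $R>t/\theta$, with types $T_1,\ldots,T_n$.
Choose $q$ so large that $\theta'=\theta(1-t/q)$ satisfies $\theta'R>t$.
Then choose a positive integer $K$ with $tK/\theta'+n\le RK$.
Let $B$ be the finite set of vectors $a=(a_1,\ldots,a_n)$ of items with $\sum_j|a_j|\le K$.
For $i\in T_j$, let $x\succ_i a$ mean $x_j\rhd a_j$.
By Lemma~\ref{lem:items}(i), these preferences have no cycles of length at most $g$.

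Let $y$ have size at most $t$.
Put $w_j=\sum_ay(a)|a_j|$ and $s_j=\lfloor w_j/\theta'\rfloor+1$.
Apply Lemma~\ref{lem:items}(ii) to the weights that $y$ induces on the $j$th coordinate.
It gives a $u_j$ with
\[
y(\{a:\text{not }(s_j,u_j)\rhd a_j\})\le\frac{w_j}{\theta s_j}+\frac tq<\frac{\theta'}{\theta}+\frac tq=1 .
\]
Also $\sum_js_j\le tK/\theta'+n\le RK$.
By~(\ref{eq:weak}), some $S=S_l$ satisfies $\sum_{j\in J(S)}s_j\le K$.
The vector with entry $(s_j,u_j)$ for $j\in J(S)$ and the null item elsewhere belongs to $B$ and dominates $y$.

\medskip
\emph{Necessity in} (c).
Suppose $\sigma(\W)>t$.
By Lemma~\ref{lem:compact}, there is a finite $\Sc\subseteq\W$ with $\sigma(\Sc)>t$.
Let $T_1,\ldots,T_n$ be its types.

\emph{Step}~1: \emph{the profile}.
Choose $\epsilon\in(0,1)$ and integers $K\ge1$ and $q\ge2$ such that
\begin{equation}\label{eq:choice}
\frac{t}{1-\epsilon}+\frac{2n}{K}<\sigma(\Sc)\qquad\text{and}\qquad\frac tq\le\epsilon^2 .
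\end{equation}
Use the items with $g=2$.
Let $B_0$ be the set of vectors of $n$ items whose amounts sum to at most $K$.
Let $B$ consist of $B_0$ and $n$ new alternatives $b^1,\ldots,b^n$.
Assign the null item to every coordinate of each new alternative.
For $i\in T_j$, define
\[
x\succ_i a\quad\Longleftrightarrow\quad a\neq b^j\text{ and }x_j\rhd a_j .
\]
This relation is asymmetric, and $b^j$ is a maximal element for it.

\emph{Step}~2: \emph{the price of winning over each type}.
Let $y$ have size at most $t$.
Put $z_j=y(b^j)$ and $w_j=\sum_ay(a)|a_j|$.
Since $\sum_jw_j\le Ky(B_0)$, we have
\begin{equation}\label{eq:budget}
\sum_j\Bigl(z_j+\frac{w_j}{K}\Bigr)\le t .
\end{equation}
Call $j$ \emph{saturated} if $z_j>1-\epsilon$.
For an unsaturated $j$, put
\[
s_j=\Bigl\lfloor\frac{w_j}{2(1-\epsilon)(1-z_j)}\Bigr\rfloor+1 .
\]
Here $t/q\le\epsilon^2\le\epsilon(1-z_j)$.
By Lemma~\ref{lem:items}(ii), there is a $u_j$ such that every $x\in B_0$ with $x_j=(s_j,u_j)$ satisfies, for $i\in T_j$,
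\begin{equation}\label{eq:win}
y(U_i(x))\le z_j+\frac{w_j}{2s_j}+\frac tq<z_j+(1-\epsilon)(1-z_j)+\epsilon(1-z_j)=1 .
\end{equation}

\emph{Step}~3: \emph{some winning coalition is affordable}.
Put $v_j=1$ if $j$ is saturated, and $v_j=s_j/K$ otherwise.
In the first case, $\min\{2v_j,1\}=1<z_j/(1-\epsilon)$.
In the second, since a minimum is at most a weighted average,
\[
\min\{2v_j,1\}\le z_j+(1-z_j)\,2v_j\le z_j+\frac{w_j}{(1-\epsilon)K}+\frac2K .
\]
Summing and using (\ref{eq:budget}) and~(\ref{eq:choice}), we obtain
\[
\sum_j\min\{2v_j,1\}\le\frac{t}{1-\epsilon}+\frac{2n}K<\sigma(\Sc).
\]
By Lemma~\ref{lem:sigma-cover}, $v$ is not a cover.
So some $S\in\Sc$ has $\sum_{j\in J(S)}v_j<1$.
No $j\in J(S)$ is saturated, and $\sum_{j\in J(S)}s_j<K$.
The vector with entry $(s_j,u_j)$ for $j\in J(S)$ and the null item elsewhere therefore belongs to $B_0$.
It dominates $y$ by~(\ref{eq:win}).\qed\bigskip

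\begin{remark}
Lemma~\ref{lem:fixed} also gives a guarantee for a fixed agenda.
Let $\nu_t(\W)$ be the least length of a packing in $\W$ of total greater than $t$, or $+\infty$ if there is none.
Then $F_t$ is nonempty for acyclic preferences whenever $\#B<\nu_t(\W)$, and for arbitrary preferences whenever
$\#B<\nu_{t/2}(\W)$.
Finitely many coalitions carry a packing of total greater than one exactly when they have no common player.
So $\nu_1$ is the Nakamura number when the latter is finite.
By Remark~\ref{rem:lottery}, the case $t=1$ recovers the existence half of Nakamura's theorem.
\end{remark}

\begin{example}
Apply Theorem~\ref{thm:fractional}(b) to majority rule (Example~\ref{ex:majority}).
However inconsistent the voters are, there is a lottery with the following property:
for no alternative $x$ is there a majority of voters each of whom prefers $x$ to the outcome with probability
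above $3/4$.
No smaller constant works for all electorates.
For acyclic preferences, the best constant is $1/2$.
\end{example}

\subsection{The results for the committee core}

\begin{theorem}\label{thm:integral}
Let $\W$ be a simple game and let $k\ge1$ be an integer.\\
\textup{(a)}~If $4.911\rho(\W)\le k$, then $C_k$ is always nonempty for acyclic preferences.
If $C_k$ is always nonempty for linear orders, then $\rho(\W)\le k$.\\
\textup{(b)}~$C_k$ is always nonempty for preferences with maximal elements if and only if $\tau(\W)\le k$.\\
\textup{(c)}~$C_k$ is empty for some agenda and some profile of asymmetric preferences.
\end{theorem}

Thus a simple game guarantees committees of bounded size for acyclic preferences if and only if its packing number
is finite.
Example~\ref{ex:plane} shows that the lower bound in~(a) is attained by games with arbitrarily large $\rho$.
The following lemma lets us compare an arbitrary game with a weighted vote.

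\begin{lemma}\label{lem:weights}
Suppose $\rho(\W)$ is finite.
Fix a profile, and partition $N$ into classes of players with the same preference.
There are nonnegative rational weights $\mu$ on the classes, summing to one, such that every union of classes that
includes a winning coalition has weight at least $1/\rho(\W)$.
\end{lemma}

\begin{proof}
Let $\Sc$ be the finite family of such unions; it contains $N$.
Replacing each member of a packing in $\Sc$ by a winning coalition included in it gives a packing in $\W$.
So $1\le\rho(\Sc)\le\rho(\W)$.
Take an optimal rational cover of $\Sc$ and divide it by $\rho(\Sc)$.
Each type of $\Sc$ is a union of classes, so its weight can be placed on one of them.\end{proof}

\emph{Proof of Theorem~\ref{thm:integral}}.
(a)~Given an acyclic profile, take the weights of Lemma~\ref{lem:weights}, and extend the preference of each class to a
linear order.
Let $Y$ be the committee given by Theorem~\ref{thm:snl}.
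For each $x$, the players who prefer $x$ to $Y$ in the original profile form a union of classes of weight less than
$4.911/k\le1/\rho(\W)$.
This union includes no winning coalition, so $Y\in C_k$.
The second assertion follows from Theorem~\ref{thm:fractional}(a), since $C_k\subseteq F_k$.

(c)~\citet{erdos63} proved that there is a finite set $V$ with an asymmetric relation $\to$ such that, for every
$Y\subseteq V$ with $\#Y\le k$, some $x\in V$ satisfies $x\to a$ for all $a\in Y$.
Let $B=V$, and let every player have the preference $\to$.

(b)~Suppose $\W$ is a union of at most $k$ nonempty centered families.
By Theorem~\ref{thm:nakamura}, the core of each family contains an alternative.
These alternatives form an undominated committee.

Conversely, suppose $\tau(\W)>k$.
By Lemma~\ref{lem:compact}, some finite $\Sc\subseteq\W$ has $\tau(\Sc)>k$.
Let $T_1,\ldots,T_n$ be its types, and let $B=V\cup\{b^1,\ldots,b^n\}$, with $V$ as in~(c) and the $b^j$ new.
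The players of type $T_j$ compare elements of $V$ by $\to$, prefer every element of $V$ to every $b^h$ with $h\ne j$,
and make no other comparisons.
Then $b^j$ is maximal for them.
Let $\#Y\le k$.
Since $\tau(\Sc)>k$, some $S\in\Sc$ includes none of the types $T_j$ with $b^j\in Y$.
Choose $x\in V$ with $x\to a$ for all $a\in Y\cap V$.
Every player in $S$ prefers $x$ to every element of $Y$.\qed\bigskip

For arbitrary preferences, the size of a committee must grow with the agenda.
Theorem~\ref{thm:fractional}(b) implies that it grows slowly.

\begin{prop}\label{prop:log}
Suppose $\rho=\rho(\W)$ is finite, and let $k=\lceil4\rho\ln(2\rho\,\#B)\rceil$.
Then $C_k(\W,B,\p)\ne\emptyset$ for every profile $\p$ of asymmetric preferences on $B$.
\end{prop}

\begin{proof}
Take the weights $\mu$ of Lemma~\ref{lem:weights}.
The unions of classes of weight at least $1/(2\rho)$ form a simple game with packing number at most $2\rho$.
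By Theorem~\ref{thm:fractional}(b) and Lemma~\ref{lem:open}, there is a $y$ of size $4\rho$ such that, for each $x$,
the players who prefer $x$ to $y$ have weight less than $1/(2\rho)$.

Form $Y$ by $k$ independent draws from the lottery $y/(4\rho)$.
Let $E_x$ be the set of players who prefer $x$ to $Y$ but not to $y$.
If $y(U_i(x))\ge1$, then $Y$ misses $U_i(x)$ with probability at most $e^{-k/(4\rho)}\le1/(2\rho\,\#B)$.
So for some outcome of the draws, $\sum_x\mu(E_x)\le1/(2\rho)$.
For this $Y$ and each $x$, the players who prefer $x$ to $Y$ have weight less than $1/\rho$.
They therefore include no winning coalition.\end{proof}

\subsection{The results for preferences without short cycles}

Between asymmetry and acyclicity lie the conditions that exclude cycles of length at most $g$.
Asymmetry is the case $g=2$, and triple acyclicity is the case $g=3$.
For $0<c<1$, let $H(g,c)$ be the following statement about finite nonempty digraphs:
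\begin{quote}
every digraph on $m$ vertices in which each vertex has at least $cm$ out-neighbors has a cycle of length at most $g$.
\end{quote}
\citet{caccetta-h78} conjectured that $H(g,1/g)$ holds for every $g$.

\begin{theorem}\label{thm:girth}
Let $g\ge2$ and $\theta=g/(g-1)$, and consider preferences without cycles of length at most $g$.\\
\textup{(a)}~If $F_t$ is always nonempty for these preferences, then $\theta\rho(\W)\le t$.\\
\textup{(b)}~If $H(g,c)$ holds and $\rho(\W)/(1-c)\le t$, then $F_t$ is always nonempty for these preferences.\\
\textup{(c)}~The converse of \textup{(a)} holds for all simple games and all $t$ if and only if $H(g,1/g)$ holds.
\end{theorem}

\begin{proof}
(a)~This is the claim established in the proof of necessity in Theorem~\ref{thm:fractional}(b).

(b)~By Lemma~\ref{lem:fixed}, it suffices to show that such a preference has load below $1/(1-c)$.
Suppose $y(A)\ge1/(1-c)$, with $A$ as in the definition of load.
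Each $x\in A$ beats a subset of $A$ of weight greater than $y(A)-1\ge c\,y(A)$.
The inequalities are strict, so there are positive integer weights on $A$ for which each $x\in A$ still beats more than
a fraction $c$ of the total.
Replace each $x\in A$ by as many copies as its weight.
Draw arcs from all copies of $x$ to all copies of $a$ whenever $x$ beats $a$.
By $H(g,c)$, this digraph has a cycle of length at most $g$.
It projects to a cycle of the preference, a contradiction.

(c)~The ``if'' direction is (b) with $c=1/g$.
Now let $D$ be a counterexample to $H(g,1/g)$ with $m$ vertices.
Let $B$ be the set of ordered pairs of vertices.
Write $(u,u')\to(v,v')$ if $u\to v$ in $D$, or if $u=v$ and $u'\to v'$ in $D$.
A cycle in $B$ yields a cycle in $D$ that is no longer: use the first coordinates if they are not constant, and the
second coordinates otherwise.
So $B$ has no cycle of length at most $g$.
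Each of its $m^2$ vertices has at least $m^2/g+m/g$ out-neighbors.

Consider the game with one player, for which $\rho=1$, and let $x\succ_1 a$ mean $a\to x$.
Each alternative is beaten by more than a fraction $1/g$ of all alternatives.
For any $y$ of size at most $\theta$, the average of $y(U_1(x))$ over $x\in B$ is therefore less than $\theta(1-1/g)=1$.
So $F_\theta$ is empty, although $\theta\rho\le\theta$.\end{proof}

\citet{hladky-kn17} proved $H(3,0.3465)$.
Hence, for every simple game, the least size that works for triple acyclic preferences lies between $1.5\rho$ and
$1.531\rho$.

\subsection{The results for coalitions with endowments}

\subsubsection{Extended framework}

Let $v\colon\B\to[0,\infty)$ satisfy $v(\emptyset)=0$; we call $v(S)$ the \textbf{endowment} of $S$.
An agenda now comes with a \textbf{cost} $c(x)>0$ for each alternative, and a fractional committee $y$ costs
$\sum_xc(x)y(x)$.
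We say $x$ \textbf{blocks} $y$ if there is a coalition $S$ with $v(S)\ge c(x)$ all of whose players prefer $x$ to $y$.
Define
\[
\rho(v)=\sup\sum_l\pi_l\,v(S_l),
\]
where the supremum is over all packings of nonempty coalitions.
If $v$ is the indicator function of $\W$ and all costs are one, blocking is domination and $\rho(v)=\rho(\W)$.

\subsubsection{Justification for the extended framework}

In a choice among public projects, a coalition can usually fund some projects and not others.
Work on proportional representation, such as \citet{jiang-mw20}, takes its endowment to be proportional to its size.
An arbitrary $v$ also allows for fixed costs, matching grants, and institutional rules.

If instead the endowment were money to be shared among the members, $v$ would be a game with transferable utility.
For finitely many players, the theorem of \citet{bondareva63} and \citet{shapley67} says that this game has a nonempty
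core exactly when $\rho(v)\le v(N)$.
The next theorem, with $t=v(N)$, shows that the same condition governs collective choice under all acyclic preferences.

\subsubsection{The results for the extended framework}

\begin{theorem}\label{thm:extended}
Let $t>0$ be a real number.
An unblocked fractional committee of cost at most $t$ exists for all agendas, all costs, and all profiles of\\
\textup{(a)}~acyclic preferences if and only if $\rho(v)\le t$;\\
\textup{(b)}~arbitrary preferences if and only if $2\rho(v)\le t$.
\end{theorem}

\begin{proof}
Let $\theta=1$ in (a) and $\theta=2$ in (b).

Suppose every $y$ of cost $t$ is blocked.
These $y$ form a simplex, in which the set blocked by a given $x$ is relatively open.
Choose functions $\varphi_x$ as in Lemma~\ref{lem:fixed}.
By Brouwer's theorem, some $y$ satisfies $c(x)y(x)=t\varphi_x(y)$ for all $x$.
Each $x$ with $y(x)>0$ then blocks $y$ through a coalition $S_x$ with $v(S_x)\ge c(x)$.
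By Lemma~\ref{lem:load}, the $S_x$ with the numbers $y(x)/L$ form a packing for some $L\in(0,\theta)$.
Hence
\[
\rho(v)\ge\frac1L\sum_xy(x)c(x)>\frac t\theta .
\]

Conversely, suppose $\theta\rho(v)>t$.
Choose a packing with $v(S_l)>0$ for all $l$ and $R=\sum_l\pi_lv(S_l)>t/\theta$.
Let $T_1,\ldots,T_n$ be its types.
In~(a), let the items be the nonnegative integers, with $|e|=e$ and with $\rhd$ the relation $>$, and put $\theta'=1$.
In~(b), use the items with $g=2$, where $q$ is so large that $\theta'=2(1-t/q)$ satisfies $\theta'R>t$.
Choose $K$ with $tK/\theta'+n\le RK$.
The alternatives are the pairs $(l,a)$, where $a$ is a vector of $n$ items with $\sum_j|a_j|\le Kv(S_l)$.
Such an alternative costs $v(S_l)$.
The players of type $T_j$ compare alternatives by applying $\rhd$ to their $j$th items.

Let $y$ cost at most $t$, and put $w_j=\sum_{(l,a)}y(l,a)|a_j|$, so that $\sum_jw_j\le tK$.
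The size of $y$ is at most $t^*=t/\min_lv(S_l)$.
In~(b), this size rather than $t$ enters Lemma~\ref{lem:items}(ii).
We therefore keep the value of $\theta'$ just chosen, and enlarge $q$ if necessary so that $t^*/q\le1-\theta'/2$;
this choice does not depend on $y$.

Put $s_j=\lfloor w_j/\theta'\rfloor+1$.
There is an item $e_j$ of amount $s_j$ such that the alternatives whose $j$th item is not beaten by $e_j$ have
weight less than one.
In~(a), their weight is at most $w_j/s_j<1$.
In~(b), Lemma~\ref{lem:items}(ii) makes it at most $w_j/(2s_j)+t^*/q<1$.
By~(\ref{eq:weak}),
\[
\sum_l\pi_l\sum_{j\in J(S_l)}s_j\le\frac{tK}{\theta'}+n\le K\sum_l\pi_lv(S_l).
\]
So some $l$ satisfies $\sum_{j\in J(S_l)}s_j\le Kv(S_l)$.
Let $x_j=e_j$ for $j\in J(S_l)$ and $x_j=0$ otherwise.
Then $(l,x)$ is an alternative, the coalition $S_l$ can afford it, and all players in $S_l$ prefer it to $y$.\end{proof}

\appendix

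\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:compact}}\label{app:compact}

For $\rho$, the assertion holds because packings are finite.

Suppose $\sigma(\Sc)\le t$ for every finite $\Sc\subseteq\V$.
For an integer $k$ with $0\le k\le t$, call a map $\gamma$ from a subfamily of $\V$ to $\{0,\ldots,k\}$ \emph{$k$-good} if
$\gamma^{-1}(1),\ldots,\gamma^{-1}(k)$ are centered and $\rho(\gamma^{-1}(0))\le(t-k)/2$.
A map is $k$-good exactly when its restrictions to all finite subfamilies are.
For a finite family, the infimum defining $\sigma$ is attained.
So every finite subfamily has a $k$-good map for some $k$.

One value of $k$ works for all finite subfamilies.
Otherwise, choose for each of the finitely many $k$ a finite subfamily without a $k$-good map; the union of these
subfamilies would have no $k$-good map for any $k$.

Fix such a $k$.
For each finite $\Sc$, the maps in $\{0,\ldots,k\}^{\V}$ whose restriction to $\Sc$ is $k$-good form a nonempty closed set.
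These sets have the finite intersection property, so by Tychonoff's theorem they have a common element.
It is a $k$-good map on $\V$, and hence $\sigma(\V)\le t$.

For $\tau$, apply the same argument to the maps into $\{1,\ldots,\lfloor t\rfloor\}$ all of whose fibers are centered.
(If $t<1$, any single member of $\V$ forms the required subfamily.)

\begin{thebibliography}{99}

\bibitem[{Aharoni and Fleiner(2003)}]{aharoni-f03}
Aharoni, R., Fleiner, T., 2003. On a lemma of Scarf. Journal of Combinatorial Theory, Series B 87, 72--80.

\bibitem[{Bachrach et~al.(2009)}]{bachrach09}
Bachrach, Y., Elkind, E., Meir, R., Pasechnik, D., Zuckerman, M., Rothe, J., Rosenschein, J.~S., 2009.
The cost of stability in coalitional games. In: Algorithmic Game Theory (SAGT 2009). Springer, Berlin.

\bibitem[{Bondareva(1963)}]{bondareva63}
Bondareva, O.~N., 1963. Some applications of linear programming methods to the theory of cooperative games
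(in Russian). Problemy Kibernetiki 10, 119--139.

\bibitem[{Caccetta and H\"aggkvist(1978)}]{caccetta-h78}
Caccetta, L., H\"aggkvist, R., 1978. On minimal digraphs with given girth. Congressus Numerantium 21, 181--187.

\bibitem[{Charikar et~al.(2025)}]{charikar-lrvw25}
Charikar, M., Lassota, A., Ramakrishnan, P., Vetta, A., Wang, K., 2025.
Six candidates suffice to win a voter majority. In: Proceedings of STOC 2025. arXiv:2411.03390.

\bibitem[{Charikar et~al.(2026)}]{charikar-rw26}
Charikar, M., Ramakrishnan, P., Wang, K., 2026.
An exposition of five candidates suffice for a majority. arXiv:2606.14666.

\bibitem[{Colinot and Newman(2026)}]{colinot-n26}
Colinot, P., Newman, A., 2026.
Elections, fractional dichromatic number and domination in tournaments and digraphs. arXiv:2609.35186.

\bibitem[{Elkind et~al.(2015)}]{elkind-ls15}
Elkind, E., Lang, J., Saffidine, A., 2015. Condorcet winning sets. Social Choice and Welfare 44, 493--517.

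\bibitem[{Erd\H{o}s(1963)}]{erdos63}
Erd\H{o}s, P., 1963. On a problem in graph theory. Mathematical Gazette 47, 220--223.

\bibitem[{Fishburn(1984)}]{fishburn84}
Fishburn, P.~C., 1984. Probabilistic social choice based on simple voting comparisons.
Review of Economic Studies 51, 683--692.

\bibitem[{Freixas and Kurz(2019)}]{freixas-k19}
Freixas, J., Kurz, S., 2019. Bounds for the Nakamura number. Social Choice and Welfare 52, 607--634.

\bibitem[{Hart(2008)}]{hart08}
Hart, S., 2008. Discrete Colonel Blotto and General Lotto games. International Journal of Game Theory 36, 441--460.

\bibitem[{Hladk\'y et~al.(2017)}]{hladky-kn17}
Hladk\'y, J., Kr\'al', D., Norin, S., 2017. Counting flags in triangle-free digraphs. Combinatorica 37, 49--76.

\bibitem[{Jiang et~al.(2020)}]{jiang-mw20}
Jiang, Z., Munagala, K., Wang, K., 2020. Approximately stable committee selection. In: Proceedings of STOC 2020.

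\bibitem[{Karabekyan and Karpov(2026)}]{karabekyan-k26}
Karabekyan, D., Karpov, A., 2026.
Four candidates suffice in small electorates: Condorcet winning sets with few rankings or few voters. arXiv:2612.44599.

\bibitem[{Kelley(1959)}]{kelley59}
Kelley, J.~L., 1959. Measures on Boolean algebras. Pacific Journal of Mathematics 9, 1165--1177.

\bibitem[{Kumabe and Mihara(2011)}]{kumabe-m11}
Kumabe, M., Mihara, H.~R., 2011.
Preference aggregation theory without acyclicity: The core without majority dissatisfaction.
Games and Economic Behavior 72, 187--201.

\bibitem[{Nakamura(1979)}]{nakamura79}
Nakamura, K., 1979. The vetoers in a simple game with ordinal preferences.
International Journal of Game Theory 8, 55--61.

\bibitem[{Scarf(1967)}]{scarf67}
Scarf, H.~E., 1967. The core of an $N$ person game. Econometrica 35, 50--69.

\bibitem[{Shapley(1967)}]{shapley67}
Shapley, L.~S., 1967. On balanced sets and cores. Naval Research Logistics Quarterly 14, 453--460.

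\bibitem[{Song et~al.(2026)}]{song-nl26}
Song, H., Nguyen, T., Lin, Y.-S., 2026. A few good choices. In: Proceedings of SODA 2026. arXiv:2506.22133.

\end{thebibliography}

\end{document}
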